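\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title{A short proof of weighted Rellich and Calder\'on-Zygmund inequalities in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Metafune, Sobajima and Spina which characterizes
the weighted Rellich inequalities for $L=\Delta+c\frac{x}{|x|^2}\cdot\nabla-\frac{b}{|x|^2}$
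in $L^p$, $1\le p\le\infty$. It uses one integration by parts and a finite geometric sum in
place of semigroup theory and spectral theory. The weighted Calder\'on-Zygmund inequalities
and the case of the half-space follow.

\bigskip\noindent
Mathematics subject classification (2020): 26D10, 35A23, 35B45.
\par
\noindent Keywords: Rellich inequalities, Calder\'on-Zygmund inequalities, spherical harmonics.
\end{abstract}

\section{Introduction}
The inequality
$$
\|\Delta u\|_2\ge \frac{N|N-4|}{4}\,\||x|^{-2}u\|_2,
\qquad u\in C_c^\infty(\R^N\setminus\{0\}),\quad N\neq 2,
$$
goes back to Rellich \cite{rellich}. Its sharp $L^p$ form, for $1<p<N/2$, is due to Okazawa
\cite{okazawa}. Power weights were considered by Davies and Hinz \cite{davi-hinz} and by
Mitidieri \cite{mitidieri}, whose work gives
\begin{equation}\label{RDelta}
\||x|^\alpha\Delta u\|_p\ge C\||x|^{\alpha-2}u\|_p
\end{equation}
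with the best constant in the range $2-N/p<\alpha<N/p'$. For $p=2$, Caldiroli and Musina
\cite{caldiroli} found all the admissible exponents $\alpha$ and all the best constants;
see also \cite{gh-mo}.

In 2013 Metafune, Sobajima and Spina \cite{MSS} showed that, for every $1\le p\le\infty$,
(\ref{RDelta}) fails exactly when $\alpha=N/p'+n$ or $\alpha=2-N/p-n$ for some $n\in\N_0$.
Their main theorem, Theorem \ref{main} below, settles the same question for
\begin{equation}\label{defL}
L=\Delta+c\frac{x}{|x|^2}\cdot\nabla-\frac{b}{|x|^2},\qquad b,c\in\C .
\end{equation}
From it they deduced the list of the weights for which
$\||x|^\alpha D^2u\|_p\le C\||x|^\alpha\Delta u\|_p$.

After an expansion in spherical harmonics, each term of $u$ satisfies a one-dimensional
inequality. The difficulty is to add these inequalities when $p\ne2$, since orthogonality is
no longer available. In \cite{MSS} this is overcome by computing the spectrum of
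$|x|^2\Delta+cx\cdot\nabla$. The computation relies on Gaussian bounds for the heat kernel of
the sphere, the $p$-independence of the spectrum of the Laplace-Beltrami operator, the decay of
analytic semigroups on spectral subspaces, tensor products of semigroups and a core theorem.
The later treatment by Metafune, Negro, Sobajima and Spina \cite{MNSS}, which includes bounded
domains, follows the same route. Conditions of the same kind also arise in the general theory of
elliptic operators on cones, see Kondrat'ev \cite{kondratiev} for $p=2$ and Maz'ya and
Plamenevskii \cite{mazya} for $1<p<\infty$, where the local a priori estimates for elliptic
equations are an essential tool.

Here we prove the theorem without any of these results. On the cylinder $\R\times S_{N-1}$ the
Rellich inequality reads $\|(\mu-A)w\|_p\ge C\|w\|_p$, for a number $\mu$ and an operator $A$
such that $R=(1-A)^{-1}$ is a contraction in $L^p$. We write
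$$
w=\sum_{j=0}^{N-1}(1-\mu)^jR^{j+1}(\mu-A)w+(1-\mu)^NR^Nw .
$$
The sum is estimated at once, with no expansion. Only $R^Nw$ is expanded in spherical
harmonics, and $R^N$ gains a factor $n^{-2N}$ at order $n$, so that the triangle inequality
suffices. The argument is the same for all $1\le p\le\infty$ and for real or complex
coefficients, and it produces an explicit constant.

The single ingredients are not new. The passage to the cylinder is the Emden-Fowler transform,
used for this problem in \cite{caldiroli}. The contraction estimate is the usual
$L^p$-dissipativity computation, which also gives the best constant in \cite{MSS}, and the test
functions are of the type used in \cite{MSS}, \cite{MNSS}. Passing from a resolvent to a high
power of it is a familiar device in the study of $L^p$ spectra, see e.g.\ \cite{hempel}. Our
contribution is the observation that these elementary steps are enough for the whole theorem.

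\bigskip
The paper is organized as follows. Section 2 contains three elementary lemmas on the cylinder,
and the main theorem is proved in Section 3. In Section 4 we derive the weighted
Calder\'on-Zygmund inequalities from it and from the unweighted interior estimate. Section 5
deals with subspaces defined by spherical harmonics and with the half-space. The generation
results of \cite{MSS} and its further estimates of best constants are not discussed. Results of
\cite{MSS} are quoted with the numbering of the arXiv version.

\bigskip
\noindent\textbf{Notation.}
Throughout, $N\ge2$, $\N_0=\{0,1,2,\dots\}$, $1/p+1/p'=1$, and functions are complex valued.
We write $S$ for the unit sphere $S_{N-1}$, $\sigma$ for its surface measure and $\Delta_0$ for
its Laplace-Beltrami operator. The cylinder $Z=\R\times S$ has coordinates $(s,\omega)$ and
carries the measure $ds\,d\sigma$. The norm $\|\cdot\|_p$ is taken on the domain of the function
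to which it is applied, and $|D^2u|$ is the Hilbert-Schmidt norm of the Hessian.

\section{Preliminary estimates on the cylinder}
In this section $1\le p\le\infty$.

\subsection{Spherical harmonics}
We need the following classical facts, see \cite[Chapter IV, Section 2]{stein-weiss}. The spaces
$H_n$ of spherical harmonics of order $n\in\N_0$ are mutually orthogonal and span a dense
subspace of $L^2(S)$. On $H_n$ one has $-\Delta_0=\lambda_n:=n(n+N-2)$. If $d_n=\dim H_n$, every
orthonormal basis $(P_j)$ of $H_n$ satisfies $\sum_j|P_j(\omega)|^2=d_n/\sigma(S)$ for all
$\omega$. Since there are at most $(n+1)^{N-1}$ monomials of degree $n$, we have
$d_n\le(n+1)^{N-1}$. As $\lambda_n\ge n^2$, it follows that
$$
K:=\sum_{n=0}^\infty\frac{d_n}{(1+\lambda_n)^N}<\infty .
$$
The orthogonal projection onto $H_n$ acts on functions on $Z$ by
$$
\Pi_nw(s,\omega)=\sum_{j=1}^{d_n}P_j(\omega)\int_Sw(s,\eta)\ov{P_j(\eta)}\,d\sigma(\eta),
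$$
and it commutes with $\partial_s$ and $\Delta_0$. Let $\F_n$ be the linear span of the products
$f(s)P(\omega)$, with $f$ in the Schwartz class of $\R$ and $P\in H_n$, and let $\F$ be the
algebraic direct sum of the $\F_n$.

\begin{lem}\label{projection}
Let $w$ belong to $\F$ or to $C_c^\infty(Z)$. Then $\|\Pi_nw\|_p\le d_n\|w\|_p$, and
$\sum_n\Pi_nw$ converges to $w$ in $L^p(Z)$.
\end{lem}
{\sc Proof.} By the Cauchy-Schwarz inequality,
$|\sum_jP_j(\omega)\ov{P_j(\eta)}|\le d_n/\sigma(S)$. Thus $|\Pi_nw(s,\omega)|$ is at most $d_n$
times the mean of $|w(s,\cdot)|$ over $S$, and H\"older's inequality gives the first claim.
Applied to $(1-\Delta_0)^Nw$, it yields
$$
\|\Pi_nw\|_p\le d_n(1+\lambda_n)^{-N}\|(1-\Delta_0)^Nw\|_p .
$$
Hence the series converges in $L^p$ for every $p$. Its sum is $w$, because this is true for
$p=2$.
\qed

\subsection{The operator $A=\partial_s^2+a\partial_s+\Delta_0$}
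We fix $a\in\R$ and set $A=\partial_s^2+a\partial_s+\Delta_0$. This is the Laplacian of $Z$ plus
a constant real drift.

\begin{lem}\label{dissipativity}
Let $B$ be one of the operators $A$, $\partial_s$, $-\partial_s$, and let $w$ belong to $\F$ or
to $C_c^\infty(Z)$. Then
\begin{equation}\label{diss}
\|(z-B)w\|_p\ge(\re z)\,\|w\|_p,\qquad z\in\C .
\end{equation}
In particular,
\begin{equation}\label{hardy}
\|(\partial_s-z)w\|_p\ge|\re z|\,\|w\|_p,\qquad z\in\C .
\end{equation}
\end{lem}
{\sc Proof.} Let $p<\infty$ and $0<\eps\le1$. The function
$\Phi(\zeta)=(|\zeta|^2+\eps^2)^{p/2}-\eps^p$ is smooth and convex on $\C=\R^2$, so the chain
rule gives
$$
B(\Phi\circ w)\ge p\,(|w|^2+\eps^2)^{\frac p2-1}\re(\ov w\,Bw).
$$
The left hand side has integral zero over $Z$, since $\Phi\circ w$ and its derivatives decrease
rapidly as $|s|\to\infty$. The right hand side is dominated by a multiple of $|Bw|$, uniformly in
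$\eps$. Letting $\eps\to0$ we get $\re\int_Z|w|^{p-2}\ov w\,Bw\le0$, where $|w|^{p-2}\ov w$ is
set equal to $0$ at the zeros of $w$. Therefore
$$
(\re z)\|w\|_p^p\le\re\int_Z|w|^{p-2}\ov w\,(z-B)w\le\|w\|_p^{p-1}\|(z-B)w\|_p .
$$
This is (\ref{diss}) for $p<\infty$, and $p\to\infty$ gives the remaining case. For (\ref{hardy})
use (\ref{diss}) with the pairs $(z,\partial_s)$ and $(-z,-\partial_s)$.
\qed

For $\mu\in\C$ and $n\in\N_0$ let
$$
z_n^\pm=-\frac a2\pm\sqrt{\frac{a^2}{4}+\mu+\lambda_n},\qquad
\delta_n(\mu)=|\re z_n^+|\,|\re z_n^-| .
$$
The numbers $z_n^\pm$ are the roots of $z^2+az=\mu+\lambda_n$. Hence
\begin{equation}\label{deltazero}
\delta_n(\mu)=0\quad\Longleftrightarrow\quad
\mu+\lambda_n=-\xi^2+ia\xi\ \ \mbox{for some }\xi\in\R .
\end{equation}
Moreover $\delta_n(\mu)\to\infty$ as $n\to\infty$, and $\delta_n(\mu)=|\mu+\lambda_n|$ when the
roots are real. In particular $\delta_n(1)=1+\lambda_n$.

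\begin{lem}\label{onemode}
If $w\in\F_n$, then $\|(\mu-A)w\|_p\ge\delta_n(\mu)\|w\|_p$.
\end{lem}
{\sc Proof.} On $\F_n$ we have $A-\mu=(\partial_s-z_n^+)(\partial_s-z_n^-)$. Apply (\ref{hardy})
twice.
\qed

\section{Rellich inequalities in $L^p(\R^N)$}
Let $L$ be as in (\ref{defL}), with $c=c_1+ic_2$, and let $\alpha\in\R$. Following \cite{MSS}, we
put
$$
\gamma_p(\alpha,c)=\Bigl(\frac Np-2+\alpha+i\frac{c_2}{2}\Bigr)
\Bigl(\frac N{p'}-\alpha+c_1+i\frac{c_2}{2}\Bigr),\qquad
a=N\Bigl(1-\frac2p\Bigr)+2-2\alpha+c_1,
$$
$$
{\cal P}_{p,\alpha,c}=\bigl\{-\xi^2+ia\xi-\gamma_p(\alpha,c)\ :\ \xi\in\R\bigr\}.
$$
The next statement is \cite[Theorem 3.1]{MSS}, together with its extension to complex
coefficients in \cite[Section 3.2]{MSS}.

\begin{teo}\label{main}
Let $N\ge2$, $1\le p\le\infty$, $\alpha\in\R$ and $b,c\in\C$. The inequality
\begin{equation}\label{rellich}
\||x|^\alpha Lu\|_p\ge C\||x|^{\alpha-2}u\|_p,\qquad u\in C_c^\infty(\R^N\setminus\{0\}),
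\end{equation}
is true for some $C>0$ if and only if $b+\lambda_n\notin{\cal P}_{p,\alpha,c}$ for all
$n\in\N_0$. When $b+\gamma_p(\alpha,c)$ is real and positive, it is the best constant in
(\ref{rellich}).
\end{teo}

\begin{os}
{\rm Let $b,c$ be real. If $a\neq0$, the condition says that
$b+\gamma_p(\alpha,c)+\lambda_n\neq0$ for all $n$. If $a=0$, it says that
$b+\gamma_p(\alpha,c)>0$. Splitting $u$ into its real and imaginary parts, one sees that the
condition is unchanged if only real $u$ are allowed.}
\end{os}

The proof rests on the following estimate. The theorem only requires $J=\N_0$; other sets $J$
will be used in Sections 4 and 5.

\begin{prop}\label{key}
Let $\mu\in\C$ and $\emptyset\ne J\subseteq\N_0$, and suppose that $\delta_n(\mu)\neq0$ for all
$n\in J$. Then $\delta:=\inf_{n\in J}\delta_n(\mu)>0$, and
\begin{equation}\label{keyest}
\|w\|_p\le\Bigl(\,\sum_{j=0}^{N-1}|1-\mu|^j+\frac{K}{\delta}\,|1-\mu|^N\Bigr)\|(\mu-A)w\|_p
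\end{equation}
for every $w\in C_c^\infty(Z)$ such that $\Pi_nw=0$ whenever $n\notin J$.
\end{prop}
{\sc Proof.} We have $\delta>0$ because $\delta_n(\mu)\to\infty$. By Lemma \ref{projection},
applied to $w$ and to $(\mu-A)w$, it is enough to prove (\ref{keyest}) when
$w=\sum_{n\in J}\Pi_nw$ is a finite sum. Then $w\in\F$.

On $\F_n$, the operator $1-A$ multiplies the Fourier transform in $s$ by
$1+\lambda_n+\xi^2-ia\xi$, a polynomial without real zeros. So $1-A$ is a bijection of each
$\F_n$, and hence of $\F$. By Lemmas \ref{dissipativity} and \ref{onemode}, its inverse $R$
satisfies
\begin{equation}\label{R}
\|Rv\|_p\le\|v\|_p\quad(v\in\F),\qquad
\|Rv\|_p\le\frac{\|v\|_p}{1+\lambda_n}\quad(v\in\F_n).
\end{equation}
Let $g=(\mu-A)w$. Then $w=Rg+(1-\mu)Rw$ and, iterating,
\begin{equation}\label{iteration}
w=\sum_{j=0}^{N-1}(1-\mu)^jR^{j+1}g+(1-\mu)^NR^Nw .
\end{equation}
The first bound in (\ref{R}) gives $\|R^{j+1}g\|_p\le\|g\|_p$. For the last term we use the
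second bound, then Lemma \ref{onemode} with $(\mu-A)\Pi_nw=\Pi_ng$, and finally Lemma
\ref{projection}:
$$
\|R^Nw\|_p\le\sum_{n\in J}\frac{\|\Pi_nw\|_p}{(1+\lambda_n)^N}
\le\frac1\delta\sum_{n\in J}\frac{\|\Pi_ng\|_p}{(1+\lambda_n)^N}
\le\frac K\delta\,\|g\|_p .
$$
Inserting these estimates in (\ref{iteration}) we obtain (\ref{keyest}).
\qed

{\sc Proof of Theorem \ref{main}.} Write $x=e^s\omega$ and
\begin{equation}\label{EF}
u(x)=e^{\tau s}w(s,\omega),\qquad \tau=2-\alpha-\frac Np-i\frac{c_2}{2},\qquad
\mu=b+\gamma_p(\alpha,c).
\end{equation}
The map $u\mapsto w$ is a bijection from $C_c^\infty(\R^N\setminus\{0\})$ onto $C_c^\infty(Z)$.
We have $|x|^2L=\partial_s^2+(N-2+c)\partial_s+\Delta_0-b$, and
$$
2\tau+N-2+c=a,\qquad \tau(\tau+N-2+c)=-\gamma_p(\alpha,c).
$$
Thus $|x|^2Lu=e^{\tau s}(A-\mu)w$. Since $dx=e^{Ns}\,ds\,d\sigma$, it follows that
\begin{equation}\label{norms}
\||x|^{\alpha-2}u\|_p=\|w\|_p,\qquad \||x|^\alpha Lu\|_p=\|(\mu-A)w\|_p .
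\end{equation}
By (\ref{deltazero}), the condition in the theorem means that $\delta_n(\mu)\neq0$ for all $n$.
Its sufficiency is therefore Proposition \ref{key} with $J=\N_0$.

Conversely, fix $n\in\N_0$, $\xi\in\R$ and nonzero $P\in H_n$, $\phi\in C_c^\infty(\R)$. The
functions
\begin{equation}\label{test}
w_\eps(s,\omega)=\phi(\eps s)e^{i\xi s}P(\omega),\qquad\eps>0,
\end{equation}
satisfy
$$
\frac{\|(\mu-A)w_\eps\|_p}{\|w_\eps\|_p}
=\frac{\|(\mu+\lambda_n+\xi^2-ia\xi)\phi-\eps(a+2i\xi)\phi'-\eps^2\phi''\|_p}{\|\phi\|_p}.
$$
Letting $\eps\to0$, we see that any constant $C$ in (\ref{rellich}) obeys
\begin{equation}\label{upper}
C\le|\mu+\lambda_n+\xi^2-ia\xi| .
\end{equation}
This proves the necessity. Finally, if $\mu>0$, then $C=\mu$ is admissible by (\ref{diss}), and it
is optimal by (\ref{upper}) with $n=0$, $\xi=0$.
\qed

For the Laplacian we recover \cite[Theorem 3.3]{MSS}.

\begin{cor}\label{laplacian}
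Let $N\ge2$ and $1\le p\le\infty$. Inequality (\ref{RDelta}) holds in
$C_c^\infty(\R^N\setminus\{0\})$ for some $C>0$ if and only if $\alpha\ne N/p'+n$ and
$\alpha\ne2-N/p-n$ for all $n\in\N_0$. For $2-N/p<\alpha<N/p'$ the best constant is
$(N/p-2+\alpha)(N/p'-\alpha)$.
\end{cor}
{\sc Proof.} When $b=c=0$, the equation $z^2+az=\mu+\lambda_n$ becomes
$(z+\tau)(z+\tau+N-2)=\lambda_n$. Its roots are the real numbers
\begin{equation}\label{roots}
n-\tau=\alpha-\Bigl(2-\frac Np-n\Bigr),\qquad 2-N-n-\tau=\alpha-\Bigl(\frac N{p'}+n\Bigr),
\end{equation}
and $\delta_n(\mu)=0$ exactly when one of them vanishes. The last statement is the case
$\gamma_p(\alpha,0)>0$ of Theorem \ref{main}.
\qed

\section{Weighted Calder\'on-Zygmund inequalities}
The following is \cite[Theorem 4.1]{MSS}, where $N\ge3$ is assumed. In that paper the exponents
$\alpha=1-N/p$ and $\alpha=2-N/p$ are handled with Stein's theorem on weighted singular integrals
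\cite{stein}. Proposition \ref{key} allows us to do without it.

\begin{teo}\label{CZ}
Let $N\ge2$, $1<p<\infty$ and $\alpha\in\R$. The inequality
\begin{equation}\label{cz}
\||x|^\alpha D^2u\|_p\le C\||x|^\alpha\Delta u\|_p,\qquad u\in C_c^\infty(\R^N\setminus\{0\}),
\end{equation}
is true for some $C$ if and only if $\alpha\neq N/p'+n$ for all integers $n\ge0$ and
$\alpha\ne2-N/p-n$ for all integers $n\ge2$.
\end{teo}

We first record a consequence of the unweighted theory.

\begin{lem}\label{local}
For $1<p<\infty$, $\alpha\in\R$ and $u\in C_c^\infty(\R^N\setminus\{0\})$,
$$
\||x|^\alpha D^2u\|_p\le C(N,p,\alpha)
\bigl(\||x|^\alpha\Delta u\|_p+\||x|^{\alpha-2}u\|_p\bigr).
$$
\end{lem}
{\sc Proof.} Let $U=\{1<|x|<2\}$ and $V=\{1/2<|x|<4\}$. The interior estimate
\cite[Theorem 9.11]{GT} states that
$$
\|D^2v\|_{L^p(U)}\le C(N,p)\bigl(\|\Delta v\|_{L^p(V)}+\|v\|_{L^p(V)}\bigr),
\qquad v\in W^{2,p}(V).
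$$
Apply it to $v(x)=2^{k(\alpha-2+N/p)}u(2^kx)$, take $p$-th powers and sum over all integers $k$.
\qed

{\sc Proof of Theorem \ref{CZ}.} We use (\ref{EF}) and (\ref{norms}) with $b=c=0$, so that
$\tau=2-\alpha-N/p$ and $a=2\tau+N-2$.

{\em Case 1: $\tau\notin\{0,1\}$.} Here the conditions on $\alpha$ are those of Corollary
\ref{laplacian}, so we have to show that (\ref{cz}) is equivalent to (\ref{RDelta}). By Lemma
\ref{local}, (\ref{RDelta}) implies (\ref{cz}). For the converse we argue as in \cite{MSS}. With
$r=|x|$ we have $r^2u_{rr}=e^{\tau s}(\partial_s+\tau)(\partial_s+\tau-1)w$, and (\ref{hardy})
gives
$$
\||x|^\alpha D^2u\|_p\ge\||x|^\alpha u_{rr}\|_p\ge|\tau(\tau-1)|\,\||x|^{\alpha-2}u\|_p .
$$

{\em Case 2: $\tau=n\in\{0,1\}$ and $(N,n)\neq(2,0)$.} The conditions on $\alpha$ are satisfied,
and we have to prove (\ref{cz}). Note that $a>0$ and $\mu+\lambda_n=0$. Let $g=(A-\mu)w$, so that
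$\|g\|_p=\||x|^\alpha\Delta u\|_p$. Write $u=u_1+u_2$, where $u_1$ corresponds to $\Pi_nw$ under
(\ref{EF}).

By (\ref{roots}), $\delta_k(\mu)\neq0$ for all $k\neq n$. Lemma \ref{local} and Proposition
\ref{key} with $J=\N_0\setminus\{n\}$ then give
$$
\||x|^\alpha D^2u_2\|_p\le C\|g-\Pi_ng\|_p\le C(1+d_n)\|g\|_p .
$$
Next, let $(P_j)$ be an orthonormal basis of $H_n$, regarded as homogeneous polynomials, and let
$f_j=\int_Sw\ov{P_j}\,d\sigma$. Then $u_1(x)=\sum_jf_j(\log|x|)P_j(x)$. Since $n\le1$ we have
$D^2P_j=0$, so $D^2u_1$ involves only $f_j'$ and $f_j''$, and
$$
\||x|^\alpha D^2u_1\|_p\le C\sum_j\bigl(\|f_j'\|_p+\|f_j''\|_p\bigr).
$$
By (\ref{hardy}), $a\|f_j'\|_p\le\|f_j''+af_j'\|_p$, and hence also
$\|f_j''\|_p\le2\|f_j''+af_j'\|_p$. Finally, $f_j''+af_j'=\int_Sg\ov{P_j}\,d\sigma$ has norm at
most $C\|g\|_p$. This proves (\ref{cz}).

{\em Case 3: $N=2$ and $\tau=0$.} Now $\alpha=N/p'$, and we have to disprove (\ref{cz}). As in
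\cite[Remark 4.2]{MSS}, take $u=\phi(\eps\log r)$ with $0\neq\phi\in C_c^\infty(\R)$. Then
$r^2\Delta u=\eps^2\phi''(\eps\log r)$, while $r^2|D^2u|\ge r|u_r|=\eps|\phi'(\eps\log r)|$. So
(\ref{cz}) would give $\|\phi'\|_p\le C\eps\|\phi''\|_p$ for all $\eps>0$, which is impossible.
\qed

\section{Special cases}
We close with two variants of Theorem \ref{main}, taken from \cite[Section 7]{MSS}, which the same
argument provides. The parameters $N,p,\alpha,b,c$ are as in that theorem.

\subsection{Subspaces defined by spherical harmonics}
\begin{prop}\label{subspace}
Let $\emptyset\neq J\subseteq\N_0$, and consider the functions
$u\in C_c^\infty(\R^N\setminus\{0\})$ such that $u(r\,\cdot)$ is orthogonal to $H_n$ for all $r>0$
and $n\notin J$. Inequality (\ref{rellich}) holds on this class for some $C>0$ if and only if
$b+\lambda_n\notin{\cal P}_{p,\alpha,c}$ for all $n\in J$. If $J=\{n\}$, $b,c\in\R$ and
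$b+\lambda_n+(N-2+c)^2/4\ge0$, the best constant is $|b+\lambda_n+\gamma_p(\alpha,c)|$.
\end{prop}
{\sc Proof.} The first claim follows from Proposition \ref{key} and from (\ref{upper}), which
remains valid for $n\in J$. For the second, note that $\mu+a^2/4=b+(N-2+c)^2/4$. The roots
$z_n^\pm$ are therefore real and $\delta_n(\mu)=|\mu+\lambda_n|$. Now use Lemma \ref{onemode}, and
(\ref{upper}) with $\xi=0$.
\qed

\subsection{The half-space}
\begin{prop}\label{half}
Let $\R^N_+=\{x_N>0\}$. Inequality (\ref{rellich}), with norms taken over $\R^N_+$, holds for some
$C>0$ and all $u\in C_c^\infty(\ov{\R^N_+}\setminus\{0\})$ vanishing on $\partial\R^N_+$ if and
only if $b+\lambda_n\notin{\cal P}_{p,\alpha,c}$ for all $n\ge1$.
\end{prop}
{\sc Proof.} For the necessity, use (\ref{test}) with $P={\rm Im}\,(\omega_1+i\omega_N)^n$,
$n\ge1$. For the sufficiency, extend $u$ as an odd function of $x_N$. The extension belongs to
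$W^{2,\infty}(\R^N)$, it has compact support in $\R^N\setminus\{0\}$, and $Lu$ is odd as well. Let
$u_\eps=\eta_\eps*u$, where $\eta_\eps\ge0$ is a radial mollifier and $\eps$ is small. Being odd,
$u_\eps$ is orthogonal to $H_0$ on every sphere centered at $0$. It therefore satisfies
(\ref{rellich}), by Proposition \ref{subspace} with $J=\N_0\setminus\{0\}$. The coefficients of
$|x|^\alpha L$ are uniformly continuous near the support of $u$, so
$|x|^\alpha Lu_\eps-\eta_\eps*(|x|^\alpha Lu)\to0$ uniformly. Hence
$\limsup_{\eps\to0}\||x|^\alpha Lu_\eps\|_p\le\||x|^\alpha Lu\|_p$. Since $u_\eps\to u$ uniformly,
(\ref{rellich}) holds for $u$ on $\R^N$ and, by symmetry, on $\R^N_+$.
\qed

\end{document}
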